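\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\NC}{\overline{\mathcal{B}}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Fd}{F_{\mathrm{diag}}}
\newcommand{\Fs}{F_{\mathrm{slack}}}
\newcommand{\half}{\lfloor \Delta/2 \rfloor}

\title{Diagonal Frobenius Number via Rounding a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\ZZ^{k\times n}$ have rank $k$, and let $\Delta$ be the largest absolute value of its $k\times k$ minors. The \emph{diagonal Frobenius number} $\Fd(A)$ is the least integer $t\ge0$ such that $Ax=b$ has a nonnegative integer solution whenever it has both an integer solution and a real solution $x\ge t\cdot\one$. Gribanov, Malyshev and Pardalos used discrepancy theory to prove $\Fd(A)\le\Delta+O(\log k)$, and gave a polynomial-time algorithm that requires a base of determinant $\pm\Delta$.

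We give a short elementary proof of the stronger inequality
\[
\Fd(A)\le\half .
\]
It consists of rounding a vertex of $\{x: Ax=b,\ x\ge t\cdot\one\}$ in a triangular lattice basis and applying Cramer's rule. This is a polynomial-time algorithm, and it needs neither $\Delta$ nor a special base. The same argument bounds the \emph{diagonal Frobenius number for slacks} of a system $Ax\le b$ by $\half$. Both bounds are attained for every $\Delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is integer feasibility in the \emph{standard form}.

\begin{problem}\label{pr:standard}
Given $A\in\ZZ^{k\times n}$ of rank $k$ and $b\in A\ZZ^n$, find $z\in\ZZ^n_{\ge0}$ with $Az=b$.
\end{problem}

Aliev and Henk \cite{AH} introduced a measure of how deep in the cone of $A$ the vector $b$ must lie for a solution to be guaranteed.

\begin{definition}
The \emph{diagonal Frobenius number} $\Fd(A)$ is the least $t\in\ZZ_{\ge0}$ such that Problem~\ref{pr:standard} is solvable for every $b\in A\ZZ^n$ satisfying
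\begin{equation}\label{eq:diag}
\exists x\in\RR^n:\quad Ax=b,\quad x\ge t\cdot\one. \tag{$\mathrm{Diag}(t)$}
\end{equation}
\end{definition}

\begin{definition}
For an integer matrix $A$ of rank $r$, we write $\Delta=\Delta(A)$ for the largest absolute value of an $r\times r$ minor, and $\|A\|_{\max}$ for the largest absolute value of an entry.
\end{definition}

The first estimate, for matrices with a pointed cone and $A\ZZ^n=\ZZ^k$, was
\[
\Fd(A)\le\frac{n-k}{2}\sqrt{n\det(AA^\top)},
\]
see \cite{AH}. Bach, Eisenbrand, Rothvoss and Weismantel \cite{BERW} removed the dependence on $n$ by proving $\Fd(A)\le k(2k\|A\|_{\max}+1)^k$. Aggarwal, Joux, Santha and W\k{e}grzycki \cite{AJSW} obtained $\Fd(A)\le(n-k)\lceil\max_i\|A_{*i}\|_2\rceil^k$ together with a polynomial-time algorithm.

The main theorem of Gribanov, Malyshev and Pardalos \cite[Theorem~1]{GMP} states that, for an absolute constant $C$,
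\begin{equation}\label{eq:GMP}
\Fd(A)\le t:=\Delta+C\cdot\min\Bigl\{\log k,\ \sqrt{\log k\cdot\log(n-k)}\Bigr\}.
\end{equation}
It also states that, under \eqref{eq:diag} with this $t$, Problem~\ref{pr:standard} can be solved in polynomial time if a base $\BC$ with $|\det A_\BC|=\Delta$ is supplied. Without such a base, their algorithms need a larger $t$ or a factor $2^k$ in the running time \cite[Theorems~2 and~3]{GMP}.

We prove the following.

\begin{restatable}{theorem}{DiagTh}\label{th:diag}
Every $A\in\ZZ^{k\times n}$ of rank $k$ satisfies
\[
\Fd(A)\le\half .
\]
Moreover, there is a polynomial-time algorithm, with input $A$ and $b$ only, that solves Problem~\ref{pr:standard} whenever \eqref{eq:diag} holds for $t=\half$.
\end{restatable}

The condition \eqref{eq:diag} becomes stronger as $t$ grows, and every threshold in \cite[Theorems~1--3]{GMP} is at least $\Delta$. Hence Theorem~\ref{th:diag} implies all three theorems, including their algorithmic parts.

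The proof in \cite{GMP} passes to an equivalent system of inequalities and fixes a base of maximum determinant. The slacks of the given point on that base are fractional, and they must be made integral before Gomory's relaxation can be used. This is done with the discrepancy theorems of Lov\'asz, Spencer and Vesztergombi \cite{LSV} and of Jiang and Reis \cite{JR}, which produce the logarithmic term.

We instead take the base from a vertex of the polyhedron in \eqref{eq:diag}. At a vertex the nonbasic coordinates equal $t$, so they are integral already. We have no control over the determinant $\delta$ of this base, but none is needed. An integer solution of $Ax=b$ is reached by at most $\delta/2$ unit changes of the nonbasic coordinates, each change moves any coordinate by at most $\Delta/\delta$, and $\delta$ cancels. Discrepancy theory, the maximum base and the passage between the two forms all drop out. The whole proof is Lemma~\ref{lm:round} and the first proof in Section~\ref{sec:standard}.

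\subsection{Diagonal Frobenius Number for Slacks}

The paper \cite{GMP} also treats the \emph{canonical form}, for which it introduces the following analogue of $\Fd$.

\begin{problem}\label{pr:canonical}
Given $A\in\ZZ^{(n+k)\times n}$ of rank $n$ and $b\in\ZZ^{n+k}$, find $z\in\ZZ^n$ with $Az\le b$.
\end{problem}

\begin{definition}
The \emph{diagonal Frobenius number for slacks} $\Fs(A)$ is the least $t\in\ZZ_{\ge0}$ such that Problem~\ref{pr:canonical} is solvable for every $b\in\ZZ^{n+k}$ satisfying
\begin{equation}\label{eq:slack}
\exists x\in\RR^n:\quad Ax\le b-t\cdot\one. \tag{$\mathrm{Slack}(t)$}
\end{equation}
\end{definition}

\begin{restatable}{theorem}{SlackTh}\label{th:slack}
Every $A\in\ZZ^{(n+k)\times n}$ of rank $n$ satisfies
\[
\Fs(A)\le\half .
\]
Moreover, there is a polynomial-time algorithm, with input $A$ and $b$ only, that solves Problem~\ref{pr:canonical} whenever \eqref{eq:slack} holds for $t=\half$.
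\end{restatable}

This implies \cite[Theorems~4--6]{GMP}, whose thresholds are again at least $\Delta$. Neither of our theorems can be improved.

\begin{restatable}{proposition}{SharpPr}\label{pr:sharp}
Let $p\ge2$ be an integer.
\begin{enumerate}
\item For all $n,k\ge1$, some $A\in\ZZ^{(n+k)\times n}$ of rank $n$ has $\Delta(A)=p$ and $\Fs(A)=\lfloor p/2\rfloor$.
\item For all $n>k\ge2$, some $A\in\ZZ^{k\times n}$ with $A\ZZ^n=\ZZ^k$ has $\Delta(A)=p$ and $\Fd(A)=\lfloor p/2\rfloor$.
\end{enumerate}
\end{restatable}

The example for the first part is essentially that of \cite[Proposition~1]{GMP}.

\subsection{Complexity Model and Other Assumptions}

Running times count bit operations and are polynomial in the binary length of $A$ and $b$. We do not assume that the maximal minors of $A$ are coprime. Some of the definitions in \cite{GMP} require $t\ge1$. Under that convention our bound reads $\max\{1,\half\}$, which is still at most $\Delta$.

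\subsection{Other Related Work}

Each ingredient of the proof has a precedent.
\begin{itemize}
\item Shifting the right-hand side by $t\cdot A\one$ is the first step of Bach et al.\ \cite[Section~4]{BERW}. They continue with a general proximity theorem for integer programs.

\item Correcting a vertex modulo the lattice of its base is Gomory's idea \cite{Gomory}. The resulting feasibility criteria in terms of $\Delta$ come from \cite{GV,OPW,GSMP} and are collected in \cite[Theorems~7 and~8]{GMP}. Their proof uses the Hermite normal form and Cramer's rule as ours does, but with nonnegative remainders. Related lattice algorithms for Problem~\ref{pr:standard} appear in \cite{Aliev,AJSW}.

\item Choosing the nearest integer, one coordinate at a time, in a triangular basis is Babai's nearest plane method \cite{Babai}.
\end{itemize}
What is new here, to our knowledge, is the combination. Applying Gomory's argument at a vertex of the shifted system already gives the bound $\Delta-1$. The shift also leaves room for remainders of either sign, and this gives the exact bound $\half$.

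The integer point that we construct may lie outside the shifted polyhedron. For this reason we avoid the harder problem of proximity between a vertex and the integer points of the same polyhedron; see Kuhlmann and Xu \cite{KX} for its current state.

\section{Preliminaries}

\subsection{List of Notations}

A \emph{base} $\BC$ is the index set of a maximal linearly independent family of columns of $A$ in the standard form, and of rows of $A$ in the canonical form. Its complement is $\NC$. The corresponding submatrices and subvectors are written $A_\BC$, $A_{\NC}$, $x_\BC$, and so on. The all-ones vector is $\one$, and inequalities between vectors are componentwise.

\subsection{The Hermite Normal Form and Linear Programming}

We use two textbook results; see \cite{Schrijver} for both.

\begin{description}
\item[Hermite normal form \cite{KB}.] For a nonsingular $M\in\ZZ^{n\times n}$, one can compute in polynomial time a unimodular matrix $U$ such that $MU$ is lower triangular with positive diagonal.

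\item[Linear programming \cite{Khachiyan}.] One can decide in polynomial time whether a rational system of linear equations and inequalities in $n$ variables is feasible. If it is feasible and its matrix has rank $n$, then its solution set has a vertex, and a vertex can be found in polynomial time together with $n$ linearly independent constraints that are tight at it.
\end{description}

\subsection{Cramer's Rule}

Let $\BC$ be a base and $\delta=|\det A_\BC|$. In the standard form, each entry of $A_\BC^{-1}A$ equals $\det A'/\det A_\BC$, where $A'$ arises from $A_\BC$ by replacing one column with a column of $A$. Such an entry is at most $\Delta/\delta$ in absolute value. By transposition, the same holds for $AA_\BC^{-1}$ in the canonical form. Thus, for all vectors $y$,
\begin{equation}\label{eq:cramer}
\|A_\BC^{-1}A_{\NC}\,y\|_\infty\le\frac{\Delta}{\delta}\,\|y\|_1
\qquad\text{and}\qquad
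\|AA_\BC^{-1}y\|_\infty\le\frac{\Delta}{\delta}\,\|y\|_1
\end{equation}
in the standard and the canonical form, respectively.

\section{Rounding in a Triangular Basis}

\begin{lemma}\label{lm:round}
Given a nonsingular $M\in\ZZ^{n\times n}$ and $c\in\ZZ^n$, one can compute in polynomial time a vector $z\in\ZZ^n$ with
\[
\|Mz-c\|_1\le\tfrac12\,|\det M| .
\]
If the first $k$ equations of $Mx=c$ have a common integer solution, then $z$ satisfies these equations.
\end{lemma}

\begin{proof}
Compute a unimodular $U$ such that $H=MU$ is lower triangular with positive diagonal $h_1,\dots,h_n$. For $w\in\ZZ^n$, the $i$-th coordinate of $y=Hw-c$ is
\[
y_i=h_iw_i+\Bigl(\sum_{j<i}H_{ij}w_j-c_i\Bigr).
\]
Choose the integers $w_1,\dots,w_n$ in this order, each time minimizing $|y_i|$, and put $z=Uw$, so that $y=Mz-c$. Then $|y_i|\le h_i/2$. Since $y_i$ is an integer, $y_i=0$ whenever $h_i=1$. The sum of integers that are all at least $2$ does not exceed their product, so
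\[
\|y\|_1\le\frac12\sum_{i:\,h_i\ge2}h_i\le\frac12\prod_{i=1}^n h_i=\frac12\,|\det M| .
\]
The vector $w=H^{-1}(c+y)$ has polynomial length, so the computation takes polynomial time.

Now let $Uw'$, with $w'\in\ZZ^n$, solve the first $k$ equations. If $i\le k$ and $w_j=w'_j$ for all $j<i$, then $w'_i$ is the unique value of $w_i$ that gives $y_i=0$, so it is the value chosen. By induction, $y_1=\dots=y_k=0$.
\end{proof}

\section{Proofs of the Main Results}

The two theorems are proved independently of each other. In both proofs, $\PC_t$ denotes the set of points $x$ described by the relevant condition, \eqref{eq:slack} or \eqref{eq:diag}. By assumption $\PC_{\half}\ne\emptyset$.

Each proof starts from an integer $t\ge\half$ with $\PC_t\ne\emptyset$. If $\Delta$ is known, take $t=\half$. Otherwise, note that $\Delta\le T:=(n\|A\|_{\max})^n$ and that $\PC_t$ shrinks as $t$ grows. So the largest $t\in\{0,\dots,T\}$ with $\PC_t\ne\emptyset$ is suitable, and binary search with linear programming finds it in polynomial time.

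\subsection{Systems in the Canonical Form}

\SlackTh*

\begin{proof}
Find a vertex $v$ of $\PC_t=\{x: Ax\le b-t\cdot\one\}$ and a base $\BC$ of constraints that are tight at $v$. Put $\delta=|\det A_\BC|$. The vector $A_\BC v=b_\BC-t\cdot\one$ is integral, so Lemma~\ref{lm:round} gives $z\in\ZZ^n$ with $\|A_\BC(z-v)\|_1\le\delta/2$. By \eqref{eq:cramer},
\[
\|A(z-v)\|_\infty=\|AA_\BC^{-1}\cdot A_\BC(z-v)\|_\infty\le\frac{\Delta}{\delta}\cdot\frac{\delta}{2}=\frac{\Delta}{2}.
\]
Hence $b-Az\ge(t-\Delta/2)\cdot\one\ge-\frac12\cdot\one$. Since $b-Az$ is integral, $Az\le b$. The computation consists of linear programming and one application of Lemma~\ref{lm:round}, so it takes polynomial time.
\end{proof}

\subsection{Systems in the Standard Form}\label{sec:standard}

\DiagTh*

\begin{proof}
Find a vertex $v$ of $\PC_t=\{x: Ax=b,\ x\ge t\cdot\one\}$ and a base $\BC$ with $v_{\NC}=t\cdot\one$. Put $\delta=|\det A_\BC|$, order the columns of $A$ so that those in $\BC$ come first, and apply Lemma~\ref{lm:round} to
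\[
M=\begin{pmatrix}A_\BC&A_{\NC}\\ \zero&I\end{pmatrix},
\qquad
c=Mv=\begin{pmatrix}b\\ t\cdot\one\end{pmatrix}\in\ZZ^n .
\]
Here $|\det M|=\delta$. The first $k$ equations of $Mx=c$ are $Ax=b$, and they have an integer solution because $b\in A\ZZ^n$. We therefore obtain $z\in\ZZ^n$ with
\[
Az=b,\qquad\|z_{\NC}-v_{\NC}\|_1\le\frac{\delta}{2}\le\frac{\Delta}{2}.
\]
From $A(z-v)=\zero$ and \eqref{eq:cramer},
\[
\|z_\BC-v_\BC\|_\infty=\|A_\BC^{-1}A_{\NC}(z_{\NC}-v_{\NC})\|_\infty\le\frac{\Delta}{\delta}\cdot\frac{\delta}{2}=\frac{\Delta}{2}.
\]
Hence $z\ge(t-\Delta/2)\cdot\one\ge-\frac12\cdot\one$. Since $z$ is integral, $z\ge\zero$. The computation consists of linear programming and one application of Lemma~\ref{lm:round}, so it takes polynomial time.
\end{proof}

It remains to show that the bounds are attained.

\SharpPr*

\begin{proof}
By Theorems~\ref{th:diag} and~\ref{th:slack}, it suffices in each case to give an unsolvable instance with $\Delta=p$ that satisfies the relevant condition for $t=\lfloor p/2\rfloor-1$.

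For the first part, take the $n+k$ inequalities
\[
-px_1\le-1,\qquad px_1\le p-1\quad(k\text{ copies}),\qquad x_j\le p\quad(2\le j\le n).
\]
Every nonzero $n\times n$ minor is $\pm p$. There is no integer solution, since $0<x_1<1$. At the point $(1/2,0,\dots,0)$ all slacks are at least $p/2-1$.

For the second part, take the $k$ equations
\begin{gather*}
x_1+x_2=p-2,\qquad x_2+p\,(x_{k+1}+\dots+x_n)=(n-k)p^2-1,\\
x_j=p\quad(3\le j\le k).
\end{gather*}
The nonzero $k\times k$ minors have absolute values $1$ and $p$, and both occur. So $\Delta=p$ and $A\ZZ^n=\ZZ^k$. A nonnegative integer solution would have $0\le x_2\le p-2$ and $x_2\equiv-1\pmod p$, which is impossible. On the other hand, $x_1=x_2=p/2-1$, $x_n=p-1/2$ and $x_j=p$ for all other $j$ is a real solution whose coordinates are all at least $p/2-1$.
\end{proof}

\section{Conclusion}

The largest possible value of both $\Fd(A)$ and $\Fs(A)$, for a given $\Delta$, is $\half$. In both forms, an integer solution at this threshold is found by linear programming and one Hermite normal form computation. Thus the logarithmic term in \eqref{eq:GMP} is unnecessary, and requiring polynomial time does not raise the worst-case threshold.

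\end{document}
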